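\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\T{\mathbb T}
\newcommand\resf{\mathbb F}
\newcommand\eps{\varepsilon}
\newcommand\Fil{\mathcal F}
\newcommand\cX{\mathcal X}
\newcommand\cT{\mathcal T}
\newcommand\cP{\mathcal P}
\newcommand\HAC{\mathbb{HA}}
\newcommand\HAS{\mathsf{HA}}
\newcommand\perf{\mathrm{perf}}
\newcommand\can{\mathrm{can}}
\newcommand\defeq{\mathrel{:=}}
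\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclareMathOperator{\HA}{HA}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diss}{diss}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Analytic cyclic homology and Frobenius]{Analytic cyclic homology\\ and the cyclotomic Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\resf$ be a perfect field of odd characteristic~$p$. We prove that the analytic cyclic homology of any $\resf$-algebra is the inverse limit, along the cyclotomic Frobenius, of an overconvergent version of its topological periodic cyclic homology. Hence analytic cyclic homology carries a natural Frobenius automorphism. For a $p$-adically complete torsionfree algebra over the Witt vectors, we prove the same with the ordinary topological periodic cyclic homology of its reduction, and we identify the homotopy fixed points of Frobenius with rational topological cyclic homology.
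\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\resf$ is a perfect field of characteristic $p>0$, $W$ is its ring of Witt vectors, and $K\defeq W[1/p]$. We also fix a complete discrete valuation ring~$V$ with residue field~$\resf$, uniformiser~$\pi$ and fraction field~$F$ of characteristic~$0$. \emph{Our comparison theorems assume that $p$ is odd.}

There are two established ways to attach $p$-adic cohomology groups to a noncommutative $\resf$-algebra~$A$. The first is modelled on the work of Monsky--Washnitzer and Berthelot. It was developed in \cite{CCMT,CMM} and leads to the analytic cyclic homology $\HA_*(A)$ of Meyer and Mukherjee~\cite{MM}. This theory is homotopy invariant and satisfies excision. But it comes without a Frobenius map, the structure on which the arithmetic uses of rigid cohomology rest. In the commutative case, that map is induced by $x\mapsto x^p$, and this is not a homomorphism on a general algebra. The second way is Hesselholt's topological periodic cyclic homology $\TP(A)$, see \cite{He,NS}. After inverting~$p$, it does have a Frobenius map. But it behaves like crystalline cohomology: it is already infinite-dimensional for $\resf[t]$ and for $\resf[x]/(x^2)$. Both approaches are mentioned in the introduction of~\cite{CMM}. We know of no earlier comparison between them.

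Our main result is such a comparison for all associative algebras. A finite subset of~$A$ defines a word length filtration on $\TP$ of the subalgebra that it generates. We complete this by admitting those infinite sums whose terms of length~$\ell$ are divisible by $p^{\floor{\eps\ell}}$ for some $\eps>0$. Then we invert~$p$ and let the subset vary. The resulting spectrum $\TP^\dagger(A)$ has a Frobenius endomorphism~$\varphi$. Theorem~\ref{the:main} gives natural isomorphisms
\[
\HA_j(A)\cong F\otimes_K\pi_j\holim\Bigl(\dotsb\xrightarrow{\varphi}\TP^\dagger(A)\xrightarrow{\varphi}\TP^\dagger(A)\Bigr)
\]
for all $j\in\Z$. It needs no smoothness, finiteness or liftability assumption on~$A$. Since $\varphi$ is invertible on the limit, analytic cyclic homology over~$W$ acquires a natural Frobenius automorphism (Corollary~\ref{cor:Frobenius}).

There is a companion result with no overconvergence in it. Let $D$ be a $p$-adically complete torsionfree $W$-algebra. Then its analytic cyclic homology, as defined in~\cite{CMM}, is the limit of $\TP(D/pD)[1/p]$ along the Frobenius map. The homotopy fixed points of Frobenius on it are $\TC(D/pD)[1/p]$ (Theorem~\ref{the:Banach}).

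The proof matches two occurrences of the number $1/(p-1)$. In the cyclic bicomplex of a lifting, we may ask that the component of degree~$2j$ of a chain be divisible by about~$p^{sj}$. The Cuntz--Quillen complex that defines $\HA$ differs from the cyclic bicomplex by factors~$j!$, whose valuation is about $j/(p-1)$. So analytic cyclic homology is the limit of these completions for $s\nearrow 1/(p-1)$. On the topological side, we show that the cyclotomic Frobenius is an \emph{equivalence} from the completion with parameter~$s$ to the one with parameter $(s+1)/p$. The iterates of $s\mapsto(s+1)/p$ converge to $1/(p-1)$. Thus the two towers agree. Algebras that do not lift are handled through tube algebras of free algebras.

This is a noncommutative form of Dwork's trick of enlarging a radius of convergence by Frobenius, as used by Berthelot and Ogus~\cite{BO}. The bridge between $\TP$ and periodic cyclic homology of a lifting is the theorem of Petrov and Vologodsky~\cite{PV}, in the form given by Devalapurkar and Raksit~\cite{DR}. Proposition~\ref{pro:Segal} is a filtered variant of Kaledin's Cartier isomorphism, and our completion with trivial weights is related to the polynomial cyclic theories of Kaledin and Mao \cite{Ka,Mao}. The growth condition in $\TP^\dagger$ imitates the overconvergent de Rham--Witt complex~\cite{DLZ}.

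We leave three questions open. The prime~$2$ is excluded only because of Theorem~\ref{the:DR}; Mao's results~\cite{Mao} suggest that this can be repaired, but we have not checked the filtered statement. We do not know whether $\varphi$ is always invertible on $\TP^\dagger(A)$ itself. And we make no claim about Efimov's refined invariants~\cite{Ef}, which are another candidate for a noncommutative rigid cohomology.

Section~\ref{sec:weights} introduces weighted completions of filtered spectra, and Section~\ref{sec:definition} uses them to define $\TP^\dagger$. Section~\ref{sec:radius} proves that Frobenius changes the parameter~$s$ as claimed. Section~\ref{sec:nil} treats nilpotent extensions. Up to this point, $p$ is arbitrary. Section~\ref{sec:lifting} compares the two theories for algebras with a filtered lifting. Section~\ref{sec:tubes} removes this assumption and proves the main theorem. Section~\ref{sec:Frobenius} contains the Frobenius automorphism and the result for complete algebras.

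\section{Filtered spectra and weighted completions}
\label{sec:weights}

We collect some facts about topological Hochschild homology and define a completion of filtered spectra that replaces the dagger completion.

Algebras need not be unital, and $A^+$ is $A$ with a unit adjoined. We work in the $\infty$-category of spectra, so all limits and colimits of spectra are derived. A $\Z/2$-graded chain complex is viewed as a $2$-periodic spectrum. We write $\T$ for the circle group, $Z^\wedge$ for the $p$-completion of~$Z$, and $\nu$ for the $p$-adic valuation.

The following facts are in \cite[Sections II.4 and IV.4]{NS} and \cite[Section~6]{BMS}. There is a map of cyclotomic commutative ring spectra $\Z\to\THH(\resf)$, where $\Z$ has the trivial structure. It makes our spectra $\Z$-modules and the Frobenius maps $\Z$-linear. Let $\Lambda\defeq\TC^-(\resf)$ and let $v\in\pi_{-2}\Lambda$ be the image of the standard generator of $\pi_{-2}\Z^{h\T}$. Then
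\[
\pi_*\Lambda=W[\sigma,v]/(\sigma v-p),\qquad \varphi(v)=pv,\qquad \varphi(\sigma)=v^{-1},
\]
where $\sigma$ has degree~$2$ and $\varphi\colon\Lambda\to\TP(\resf)=\Lambda[1/v]$ is the Frobenius map. We have $\THH(\resf)/\sigma\simeq\resf$, and $\varphi$ induces $\THH(\resf)[1/\sigma]\simeq\THH(\resf)^{tC_p}$. If $X$ is a bounded below $\THH(\resf)$-module with a compatible circle action, then
\begin{equation}\label{eq:Tate}
X^{h\T}/v\simeq X,\qquad X^{h\T}[1/v]\simeq X^{t\T}\simeq(X^{tC_p})^{h\T},\qquad X^{t\T}/j\simeq X^{tC_j}.
\end{equation}
The spherical Witt vectors of~$\resf$ act on all these spectra. So their homotopy groups are $W$-modules, and $\varphi$ is semilinear for the Frobenius automorphism of~$W$.

We call a map $Z\to Z'$ an \emph{isogeny} if $Z^\wedge[1/p]\to Z'^\wedge[1/p]$ is an equivalence.

\begin{lemma}\label{lem:isogeny}
Let $Z$ be a $\Lambda$-module. If $Z/v$ is bounded below, then $Z\to Z[1/v]$ is an isogeny. If $Z/\sigma$ is bounded above, then $Z\to Z[1/\sigma]$ is an isogeny.
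\end{lemma}

\begin{proof}
Since $p=\sigma v$, the homotopy groups of $Z/v$ and $Z/\sigma$ are killed by~$p^2$. The cofibre of $Z\to Z[1/v]$ has an exhaustive increasing filtration with subquotients $\Sigma^{2i}Z/v$ for $i\ge1$. Only finitely many of them contribute to a given degree. So each homotopy group of the cofibre is killed by a power of~$p$. Such a spectrum is $p$-complete and rationally trivial. The second claim is proven in the same way, using $\Sigma^{-2i}Z/\sigma$.
\end{proof}

Let $\Gamma$ be one of the ordered monoids $\N$, $\N^2$ or $\N\times\N^{\mathrm{op}}$. A \emph{filtered spectrum} is a functor $\gamma\mapsto X_\gamma$ on~$\Gamma$. We use the Day convolution as tensor product, and $\gr_\gamma X$ denotes the total cofibre in degree~$\gamma$. If $R$ is a filtered ring spectrum, then $\THH(R)$ is a filtered spectrum with a circle action and a natural Frobenius map
\[
\varphi\colon\THH(R)_\gamma\to(\THH(R)_{p\gamma})^{tC_p}.
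\]
It is compatible with products, with forgetting a filtration, and with passing to the associated graded; see \cite[Appendix~A]{AMMN} and \cite[Proposition~C.5.2]{HW}. These sources use one index. The construction is the same for two, starting from the Tate diagonal $X_\gamma\to(X_\gamma^{\otimes p})^{tC_p}\to((X^{\otimes p})_{p\gamma})^{tC_p}$.

\begin{definition}
Let $\Gamma$ be $\N$ or $\N^2$. A \emph{weight} is a nondecreasing function $w\colon\Gamma\to\N$. The subgroups $p^{w(\gamma)}\Z\subseteq\Z$ form a contravariant diagram on~$\Gamma$. For a filtered $\Z$-module spectrum~$X$, we form the derived coend
\[
X[w]\defeq\int^{\gamma}p^{w(\gamma)}\Z\otimes_\Z X_\gamma,\qquad\text{and}\qquad\langle X\rangle_w\defeq X[w]^\wedge[1/p].
\]
\end{definition}

The functor $X\mapsto X[w]$ preserves colimits, and $w\ge w'$ gives a map $X[w]\to X[w']$. Let $L$ be the left Kan extension along multiplication by~$p$ on~$\Gamma$. Thus $\gr_{p\gamma}LX=\gr_\gamma X$, and $\gr_\gamma LX=0$ if $\gamma\notin p\Gamma$.

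\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item\label{w:gr} $X[w]$ has an exhaustive increasing filtration whose subquotients are the spectra $\gr_\gamma X$.
\item If $w-w'\ge0$ is bounded, then $X[w]\to X[w']$ is an isogeny.
\item\label{w:L} $(LX)[w]\simeq X[w']$ with $w'(\gamma)=w(p\gamma)$.
\item\label{w:explicit} Let $X$ be a chain complex of torsionfree groups filtered by subcomplexes. Suppose that in each degree the filtration comes from a $\Gamma$-grading. Then $X[w]\simeq\sum_\gamma p^{w(\gamma)}X_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is freely generated by a module $Y$ in filtration degree~$\gamma$, then $X[w]=p^{w(\gamma)}\Z\otimes Y$. This gives (iv). It also gives (i), because any $X$ is built by extensions and a sequential colimit from the free objects on $\gr_\gamma X$. If $w-w'\le C$, then $p^C$ factors through $X[w]\to X[w']$ on both sides, which gives (ii). Statement (iii) is the usual formula for the coend of a Kan extension.
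\end{proof}

\section{The definition of overconvergent periodic cyclic homology}
\label{sec:definition}

We define $\TP^\dagger(A)$ in five steps. Along the way, we obtain a family of theories that depends on a parameter $s\ge0$.

\begin{step}[Word length]
A \emph{filtered algebra} is an algebra~$A$ with an exhaustive filtration $0=\Fil_0A\subseteq\Fil_1A\subseteq\dotsb$ such that $\Fil_\ell A\cdot\Fil_{\ell'}A\subseteq\Fil_{\ell+\ell'}A$. We call $\ell$ the \emph{length}. If $S$ is a finite subset of an algebra~$A$, let $A_S$ be the subalgebra generated by~$S$, where $\Fil_\ell A_S$ is spanned by the products of at most~$\ell$ elements of~$S$.
\end{step}

\begin{step}[Counting letters]\label{step:letters}
Let $A$ be a filtered $\resf$-algebra. We filter $A^+$ by~$\N^2$, putting $\resf$ in degree $(0,\ell)$ and $\resf\oplus\Fil_\ell A$ in degree $(n,\ell)$ for $n\ge1$. Let $\cX=\cX(A)$ be the cofibre of $\THH(\resf)\to\THH(A^+)$, and let
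\[
\cT_\gamma\defeq(\cX_\gamma)^{h\T},\qquad\cP_\gamma\defeq(\cX_\gamma)^{t\T}=\cT_\gamma[1/v].
\]
Informally, $\cX_{n,\ell}$ consists of the Hochschild chains with at most $n$ letters from~$A$ and of total length at most~$\ell$.

The associated graded algebra of $A^+$ is $\resf\oplus E$, where $E^2=0$ and $E$ lives in the degrees $(1,\ell)$ with $\ell\ge1$. So $\gr\cX/\sigma$ is the reduced Hochschild homology of $\resf\oplus E$ over~$\resf$. In its normalised complex, a chain with $n$ letters has degree $n-1$ or~$n$. Hence
\begin{equation}\label{eq:cells}
\gr_{n,\ell}\cX\text{ is $(n-1)$-connective},\qquad\pi_i(\gr_{n,\ell}\cX/\sigma)=0\text{ for }i>n.
\end{equation}
Moreover, $\gr_{n,\ell}\cX=0$ for $n>\ell$. So $\cX_{n,\ell}$ for $n\ge\ell$ is what we get from the length filtration alone.
\end{step}

\begin{step}[Completion]\label{step:completion}
For real numbers $s,\eps\ge0$, let
\[
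w_{s,\eps}(n,\ell)\defeq\floor{sn/2+\eps\ell},\qquad
\cP^{s,\eps}(A)\defeq\langle\cP\rangle_{w_{s,\eps}},\qquad
\cP^s(A)\defeq\colim_{\eps\searrow0}\cP^{s,\eps}(A).
\]
There are restriction maps $\cP^s(A)\to\cP^{s'}(A)$ for $s\ge s'$. For an algebra without a filtration, we put $\cP^s(A)\defeq\colim_S\cP^s(A_S)$, where $S$ runs through the finite subsets of~$A$.

If $S\subseteq S'\subseteq\Fil_cA_S$, then $\Fil_\ell A_{S'}\subseteq\Fil_{c\ell}A_S$. This induces maps $\cP^{s,\eps}(A_{S'})\to\cP^{s,\eps/c}(A_S)$, which show that $\cP^s(A_S)\to\cP^s(A_{S'})$ is an equivalence. So we may restrict the colimit to any directed family of subsets~$S$ with $\bigcup A_S=A$.

\begin{definition}
The \emph{overconvergent topological periodic cyclic homology} of~$A$ is $\TP^\dagger(A)\defeq\cP^0(A)$. It involves only the length filtration, and $p$ is invertible on it.
\end{definition}
\end{step}

\begin{step}[Frobenius]
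The canonical map $\can\colon\langle\cT\rangle_w\to\langle\cP\rangle_w$ is an equivalence by Lemma~\ref{lem:isogeny}, since $\cT[w]/v=\cX[w]$ is connective. The Frobenius map $L\cT\to\cP$ induces $\langle\cT\rangle_{w_{s,\eps}}\to\langle\cP\rangle_{w_{s/p,\eps/p}}$ by Lemma~\ref{lem:weights}.\ref{w:L}. Composing it with $\can^{-1}$, we get maps
\[
\varphi\colon\cP^{s,\eps}(A)\to\cP^{s/p,\eps/p}(A),\qquad\varphi\colon\TP^\dagger(A)\to\TP^\dagger(A).
\]
In the same way, $\TP(A)[1/p]$ has an endomorphism $\varphi$, and forgetting the filtrations gives an equivariant map $\TP^\dagger(A)\to\TP(A)[1/p]$. Here $\TP(A)$ is the cofibre of $\TP(\resf)\to\TP(A^+)$, which is the usual spectrum if $A$ is unital.
\end{step}

\begin{step}[Perfection]
If a spectrum $Y$ has an endomorphism~$\varphi$, we write
\[
Y^\perf\defeq\holim\bigl(\dotsb\xrightarrow{\varphi}Y\xrightarrow{\varphi}Y\bigr).
\]
Then $\varphi$ induces an automorphism of $Y^\perf$. If $\varphi$ is semilinear, we let $W$ act on~$Y^\perf$ so that the projection to the last term is linear.
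\end{step}

\section{The Frobenius map as a change of radius}
\label{sec:radius}

The map $\varphi\colon\cP^s(A)\to\cP^{s/p}(A)$ does not use that $\varphi(v)$ is divisible by~$p$. In this section, we take this into account and refine $\varphi$ to an equivalence. Let $A$ be a filtered $\resf$-algebra. Since $\varphi(\sigma)$ is invertible, the Frobenius map extends to $L(\cT[1/\sigma])\to\cP$.

\begin{proposition}\label{pro:Segal}
The map $L(\cT[1/\sigma])\to\cP$ is an equivalence mod~$p$.
\end{proposition}

\begin{proof}
The elements $p$ and $v$ differ by a unit in $\Lambda[1/\sigma]$. By \eqref{eq:Tate}, the reduction of our map is therefore $L(\cX[1/\sigma])\to\cX^{tC_p}$. It suffices to treat the associated graded map.

Choose a homogeneous basis of~$E$. Together with $0$ and~$1$, it forms a pointed monoid~$\Pi$ whose monoid algebra is $\resf\oplus E$. The pointed cyclic bar construction of~$\Pi$ is a wedge of $\T$-spaces $Y_\gamma$, where $Y_{n,\ell}$ has dimension at most~$n$, and $\gr_\gamma\cX\simeq\THH(\resf)\otimes Y_\gamma$ for $\gamma\ne0$. Edgewise subdivision identifies the fixed point space $(Y_{p\gamma})^{C_p}$ with~$Y_\gamma$, and it shows that $(Y_\gamma)^{C_p}$ is a point if $\gamma\notin p\N^2$. The Frobenius map is induced by this identification and the Frobenius map of $\THH(\resf)$; see \cite[Lemma~IV.3.1]{NS} and~\cite{Sp}.

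The quotient $Y_\gamma/(Y_\gamma)^{C_p}$ is built from finitely many layers of free $C_p$-cells. So it does not contribute to the Tate construction. This settles the case $\gamma\notin p\N^2$. Since $\THH(\resf)[1/\sigma]\simeq\THH(\resf)^{tC_p}$, it remains to show that
\[
\THH(\resf)^{tC_p}\otimes Y\to(\THH(\resf)\otimes Y)^{tC_p}
\]
is an equivalence for a finite-dimensional complex~$Y$ with trivial action. We may assume that $Y$ is a wedge of $0$-spheres. Now $(\bigoplus\THH(\resf))^{h\T}$ is the $v$-completion of $\bigoplus\Lambda$. On each homotopy group of~$\Lambda$, the $v$-adic and $p$-adic topologies agree. So this is also the $p$-completion of $\bigoplus\Lambda$. Inverting~$v$ and reducing mod~$p$ gives the claim by~\eqref{eq:Tate}.
\end{proof}

\begin{theorem}\label{the:radius}
For $s,\eps\ge0$, there are natural semilinear equivalences
\[
\Phi\colon\cP^{s,\eps}(A)\xrightarrow{\ \simeq\ }\cP^{(s+1)/p,\,\eps/p}(A).
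\]
They commute with the restriction maps in $s$ and~$\eps$, and $\Phi$ followed by restriction to $\cP^{s/p,\eps/p}(A)$ is~$\varphi$.
\end{theorem}

\begin{proof}
Let $w\defeq w_{s,\eps}$ and $h(n,\ell)\defeq\floor{n/2}$. The $\Lambda$-modules $\Lambda(n)\defeq\Sigma^{-2\floor{n/2}}\Lambda$ form a contravariant diagram on~$\N$, whose maps are alternately the identity and~$v$. The powers of~$v$ map it to the constant diagram~$\Lambda$. Put
\[
Z\defeq\int^{(n,\ell)}p^{w(n,\ell)}\Z\otimes_\Z\Lambda(n)\otimes_\Lambda\cT_{n,\ell}.
\]
As in Lemma~\ref{lem:weights}.\ref{w:gr}, $Z$ is built from the modules $\Sigma^{-2\floor{n/2}}\gr_{n,\ell}\cT$. Their reductions mod~$v$ and mod~$\sigma$ are
\[
\Sigma^{-2\floor{n/2}}\gr_{n,\ell}\cX\qquad\text{and}\qquad\Sigma^{-2\floor{n/2}}(\gr_{n,\ell}\cX/\sigma)^{h\T}.
\]
By \eqref{eq:cells}, the first lies in degrees $\ge-1$ and the second in degrees $\le1$. So Lemma~\ref{lem:isogeny} shows that both $Z\to Z[1/v]$ and $Z\to Z[1/\sigma]$ are isogenies.

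After inverting~$v$, the diagram $\Lambda(n)$ becomes constant. So $Z[1/v]\simeq\cP[w]$. After inverting~$\sigma$, we have $v=p\sigma^{-1}$, and the diagram becomes $p^{\floor{n/2}}\Z\otimes\Lambda[1/\sigma]$, compatibly with the maps to the constant diagram. So $Z[1/\sigma]\simeq(\cT[1/\sigma])[w+h]$. Since $0\le w_{s+1,\eps}-(w+h)\le1$, we obtain natural isogenies
\[
\cP[w]\leftarrow Z\to(\cT[1/\sigma])[w+h]\leftarrow(\cT[1/\sigma])[w_{s+1,\eps}]\xrightarrow{\ \varphi\ }\cP[w_{(s+1)/p,\,\eps/p}].
\]
The last one comes from Proposition~\ref{pro:Segal} and Lemma~\ref{lem:weights}.\ref{w:L}. This defines~$\Phi$, naturally in $A$, $s$ and~$\eps$. The diagram maps to
\[
\cP[w]\xleftarrow{\ \can\ }\cT[w]\to(\cT[1/\sigma])[w]=(\cT[1/\sigma])[w]\xrightarrow{\ \varphi\ }\cP[w_{s/p,\,\eps/p}],
\]
which proves the last statement.
\end{proof}

For an algebra $A$, with or without a filtration, we define
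\[
\cP^\infty(A)\defeq\holim_{s\nearrow1/(p-1)}\cP^s(A).
\]

\begin{corollary}\label{cor:tower}
There is a natural equivalence $\TP^\dagger(A)^\perf\simeq\cP^\infty(A)$. It transforms $\varphi$ into the automorphism induced by~$\Phi$. For a filtered algebra, we also have $\cP^{0,0}(A)^\perf\simeq\holim_{s\nearrow1/(p-1)}\cP^{s,0}(A)$.
\end{corollary}

\begin{proof}
Let $s_i\defeq(1-p^{-i})/(p-1)$. Then $s_0=0$ and $s_{i+1}=(s_i+1)/p$. So $\Phi^i\colon\cP^0(A)\to\cP^{s_i}(A)$ is an equivalence. By Theorem~\ref{the:radius} and induction, $\Phi^{i+1}$ followed by restriction is $\Phi^i\circ\varphi$. Thus the maps $\Phi^i$ form an equivalence of towers. The same argument applies for $\eps=0$.
\end{proof}

\section{Nilpotent extensions}
\label{sec:nil}

To treat algebras without a lifting, we need that $\cP^\infty$ ignores nilpotent ideals. We filter by the powers of the ideal, as in Goodwillie's theorem~\cite{Go}. This produces factorials as denominators, and two applications of the Frobenius map compensate for them.

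Let $\tilde A\to A$ be a surjection of $\resf$-algebras whose kernel~$N$ satisfies $N^2=0$. Fix a finite subset $S\subseteq\tilde A$ and let $A_S$ be the image of~$\tilde A_S$, with the quotient filtration. We give $\tilde A_S^+$ the length filtration and the decreasing filtration $\tilde A_S^+\supseteq N\cap\tilde A_S\supseteq0$. Let $\cX^j_\ell$ be the resulting filtration on $\THH(\tilde A_S^+)$, indexed by $(\ell,j)\in\N\times\N^{\mathrm{op}}$. Then $\cX^1$ is the fibre of $\THH(\tilde A_S^+)\to\THH(A_S^+)$.

\begin{lemma}\label{lem:Goodwillie}
Let $j\ge1$. Each $\cX^j_\ell$ is $(j-1)$-connective. Multiplication by~$j$ is null on the filtered $\Z$-module spectrum $(\cX^j/\cX^{j+1})^{t\T}$.
\end{lemma}

\begin{proof}
In simplicial degree~$q$, the $j$th filtration step of the cyclic bar construction is connective, and it vanishes for $q+1<j$. This proves the first claim.

The quotient $\cX^j/\cX^{j+1}$ is the part of degree~$j$ in $\THH(H)$ for the graded algebra $H\defeq A_S^+\oplus(N\cap\tilde A_S)$. The grading defines a homomorphism $H\to H[t]$, which is split by $t\mapsto1$. The part of degree~$j$ in the cyclic bar construction of the monoid~$\N$ is $\T/C_j$. Hence $\cX^j/\cX^{j+1}$ is a retract of $\THH(H)\otimes(\T/C_j)_+$, compatibly with lengths. The Tate construction of the latter is a shift of $\THH(H)^{tC_j}\simeq\THH(H)^{t\T}\otimes_\Z\Z/j$.
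\end{proof}

\begin{proposition}\label{pro:nil}
The map $\varphi^2$ vanishes on the homotopy groups of the fibre of $\TP^\dagger(\tilde A)\to\TP^\dagger(A)$. Hence $\cP^\infty(\tilde A)\to\cP^\infty(A)$ is an equivalence.
\end{proposition}

\begin{proof}
Let $w(\ell)\defeq\floor{\eps\ell}$ and put
\[
T^j_\eps\defeq\bigl((\cX^j)^{h\T}[w]\bigr)^\wedge,\qquad P^j_\eps\defeq\bigl((\cX^j)^{t\T}[w]\bigr)^\wedge.
\]
The fibre in question is the colimit of $P^1_\eps[1/p]$ over $S$ and~$\eps$. Write $\iota$ for the maps that lower~$j$. Since $v$ is invertible and $\varphi(v)=pv$, it suffices to consider $\pi_i$ for $i\in\{-1,0\}$.

The fibre of $\can\colon T^j_\eps\to P^j_\eps$ is $j$-connective by Lemma~\ref{lem:Goodwillie}. So $\can$ is bijective on homotopy groups in degrees at most $j-1$. For $0\le r\le r(j)\defeq\floor{(j-1)/2}$, we may therefore define
\[
\varphi^{(r)}\colon\pi_iP^j_\eps\to\pi_iP^{pj}_{\eps/p},\qquad x\mapsto v^r\varphi\bigl(\can^{-1}(v^{-r}x)\bigr).
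\]
These maps commute with~$\iota$, and $\varphi^{(r)}=p^{r'-r}\varphi^{(r')}$ for $r\le r'\le r(j)$. Let $\rho(j)\defeq r(j)+r(pj)$ and
\[
g_j\defeq\iota\circ\varphi^{(r(pj))}\circ\varphi^{(r(j))}\colon\pi_iP^j_\eps\to\pi_iP^1_{\eps/p^2}.
\]
Then $\varphi^2=p^{\rho(1)}g_1$ and $g_j\circ\iota=p^{\rho(j+1)-\rho(j)}g_{j+1}$.

Let $x_1\in\pi_iP^1_\eps$. Lemma~\ref{lem:Goodwillie} allows us to choose $x_{j+1}\in\pi_iP^{j+1}_\eps$ with $\iota(x_{j+1})=jx_j$ recursively. The elements $y_j\defeq g_j(x_j)$ satisfy $jy_j=p^{\rho(j+1)-\rho(j)}y_{j+1}$. Put
\[
e_j\defeq\rho(j)+2-\nu\bigl((j-1)!\bigr)-\floor{j/2},\qquad z_j\defeq p^{e_j}y_j.
\]
We have $e_j\ge\nu(j)$ because $\rho(j)\ge3j/2-2$ and $\nu(j!)\le j$. So we may multiply the relation for $y_j$ by $p^{e_j-\nu(j)}$. This shows that $z_j$ is a $p$-adic unit times $p^{\floor{(j+1)/2}-\floor{j/2}}z_{j+1}$. Thus $z_1$ is in the image of a homomorphism $\Z[1/p]\to\pi_iP^1_{\eps/p^2}$. Any such homomorphism is zero because $P^1_{\eps/p^2}$ is $p$-complete. Hence $\varphi^2(x_1)$ is killed by a power of~$p$.

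It follows that the perfection of the fibre vanishes. Corollary~\ref{cor:tower} gives the second claim.
\end{proof}

\section{Comparison for algebras with a filtered lifting}
\label{sec:lifting}

From now on, $p$ is odd. In this section, $V=W$. We express both theories through noncommutative differential forms on a lifting.

Let $U$ be a torsionfree filtered $W$-algebra. We assume that the filtration is \emph{split}, that is, it comes from a grading of the underlying module. Let $\Omega^0U\defeq U$ and $\Omega^nU\defeq U^+\otimes_WU^{\otimes n}$, filtered by total length. Then $\Fil_\ell\Omega^nU=0$ for $n>\ell$. The operators $b$, $d$, $\kappa\defeq1-bd-db$ and $B\defeq\sum_{i=0}^n\kappa^id$ on $\Omega^nU$ preserve this filtration. For a real number~$t$ and $\eps\ge0$, let $\Omega_{t,\eps}(U)$ be the Banach space completion of $\Omega U\otimes K$ for the lattice
\begin{equation}\label{eq:lattice}
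\sum_{n,\ell}p^{\floor{tn/2+\eps\ell}}\,\Fil_\ell\Omega^nU.
\end{equation}
Let $\Omega_t(U)\defeq\varinjlim_{\eps\searrow0}\Omega_{t,\eps}(U)$. We use the following form of the theorem of Petrov and Vologodsky.

\begin{theorem}[{\cite[Section~5.2]{DR}}]\label{the:DR}
Let $p$ be odd and let $M$ be a $\THH(\Z)$-module with a compatible circle action. There is an equivalence
\[
\bigl((M\otimes_{\THH(\Z)}\Z)^{t\T}\bigr)^\wedge\simeq\bigl((M\otimes_{\THH(\Z)}\THH(\mathbb F_p))^{t\T}\bigr)^\wedge,
\]
which is natural in~$M$ and linear over $\Z^{t\T}$.
\end{theorem}

\begin{proposition}\label{pro:crystalline}
For $s\ge0$, there are natural equivalences $\cP^s(U/pU)\simeq(\Omega_s(U),b+B)$, compatible with restriction in~$s$.
\end{proposition}

\begin{proof}
Filter $U^+$ by $\N^2$ as in Step~\ref{step:letters} and let $M$ be the cofibre of $\THH(W)\to\THH(U^+)$. We apply Theorem~\ref{the:DR} to the diagram $\gamma\mapsto M_\gamma$. The spherical Witt vectors act on $M_\gamma^\wedge$, so the equivalence is $W$-linear by naturality.

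Base change to $\THH(\mathbb F_p)$ turns $M$ into $\cX(U/pU)$ because $U$ is torsionfree with a split filtration. Base change to~$\Z$ gives the reduced Hochschild homology of $U^+$ over~$\Z$. After $p$-completion, we may replace $\Z$ by~$W$ here, since the cotangent complex of $W$ over $\Z$ vanishes mod~$p$. In degree $(n,\ell)$, the normalised mixed complex is spanned by the forms in $\Fil_\ell\Omega U$ with at most $n$ letters from~$U$. It is bounded. So its Tate construction is this module with the boundary $b+B$, made periodic~\cite{Ho}.

Now use Lemma~\ref{lem:weights}.\ref{w:explicit}. A form of degree~$n$ has $n$ or $n+1$ letters. So the lattice that we get for the weight $w_{s,\eps}$ differs from \eqref{eq:lattice} with $t=s$ by a bounded power of~$p$. Finally, let $\eps$ tend to~$0$.
\end{proof}

Cuntz and Quillen \cite[Section~5]{CQ} identify the $X$-complex of the tensor algebra of~$U$ with $\Omega U$, equipped with the boundary
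\[
\partial=B-\sum_{i=0}^{j-1}\kappa^{2i}b\quad\text{on }\Omega^{2j}U,\qquad\partial=b-(1+\kappa)d\quad\text{on }\Omega^{2j+1}U.
\]
The next proof is their comparison of $\partial$ with $b+B$, together with $p$-adic estimates.

\begin{proposition}\label{pro:CQ}
There are natural chain homotopy equivalences
\[
(\Omega_t(U),\partial)\to(\Omega_{t+1/(p-1)}(U),b+B),
\]
compatible with restriction in~$t$.
\end{proposition}

\begin{proof}
Call an operator on $\Omega U\otimes K$ \emph{tame} if it changes the degree by a bounded amount and maps $\Fil_\ell\Omega^nU$ into $p^{-a_n}\Fil_\ell\Omega U$ with $a_n=O(\log n)$. Since $n\le\ell$, a tame operator is bounded from $\Omega_{t,\eps}(U)$ to $\Omega_{t,\eps'}(U)$ for $\eps'<\eps$. So it acts on $\Omega_t(U)$.

The operator $\kappa$ commutes with $b$ and~$d$. On $\Omega^nU$, it satisfies $\kappa^nb=b$, $\kappa^{n+1}d=d$ and $(\kappa^n-1)(\kappa^{n+1}-1)=0$; see \cite[Section~3]{CQ}. Let $z\defeq\kappa^2$ and $n\ge1$. Then $(1-z)^2q(z)=0$ on $\Omega^nU$ for
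\[
q(z)\defeq(1+\dotsb+z^{n-1})(1+\dotsb+z^n).
\]
Write $q(z)=n(n+1)-(1-z)f(z)$ with $f\in\Z[z]$, and put
\[
P\defeq1-\Bigl(\frac{(1-z)f(z)}{n(n+1)}\Bigr)^2,\qquad G\defeq(1-P)\frac{f(z)}{n(n+1)}.
\]
On $\Omega^0U$, let $P=1$ and $G=0$. Then $P$ is the projection onto the generalised eigenspace of~$z$ for the eigenvalue~$1$, and $G$ inverts $1-z$ on the range of $1-P$. Both are tame and commute with $b$ and~$d$.

Consider the range of $1-P$. There $B=0$ because $zB=B$, and $(1+\kappa)Gd$ contracts $b+B=b$. On even forms, $z\partial=\partial$, so $\partial$ vanishes there. The operator $\beta\defeq b-(1+\kappa)d$ satisfies $\beta^2=z-1$. So $-\beta G$ on even forms, extended by zero on odd forms, contracts~$\partial$. Both contractions are tame.

On the range of~$P$, we have $zb=b$ and $zd=d$ because $z$ has finite order on the images of $b$ and~$d$ in each degree. So $\partial=B-jb$ in degree~$2j$ and $\partial=b-B/(j+1)$ in degree $2j+1$. Let $c$ be multiplication by $(-1)^jj!$ in the degrees $2j$ and $2j+1$. Then $c\partial=(b+B)c$ on the range of~$P$. Since $\nu(j!)=j/(p-1)+O(\log j)$, the map $c$ is an isomorphism $\Omega_t(U)\to\Omega_{t+1/(p-1)}(U)$. Hence $cP$ is the desired equivalence.
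\end{proof}

Let $D$ be a dagger algebra, that is, a complete, bornologically torsionfree algebra with the linear growth bornology. Its analytic cyclic homology is the homology of $\HAS(D)\defeq\holim_k\HAC(D)_k$ for the tower of complexes defined in~\cite{CMM}. We need the following description of this tower, see \cite[Proposition~4.4.12]{CMM} and \cite[Proposition~5.1 and its proof]{MM}. The complex $\HAC(D)_k$ is the inductive limit of the completions of the subspaces of $(\Omega D\otimes K,\partial)$ spanned by the lattices
\begin{equation}\label{eq:CMM}
\bigoplus_{n\ge0}p^{-\floor{\alpha n/2}}\,\Omega^nM,
\end{equation}
where $0<\alpha<1/k$ and $M$ runs through the bounded submodules of~$D$.

\begin{theorem}\label{the:lifting}
Let $D$ be a dagger algebra over~$W$. Let $(U_S)$ be a directed family of subalgebras with split filtrations, such that the inclusions between them are filtered. Suppose that the $p$-adic completions of the modules
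\[
M_{S,\eps}\defeq\sum_\ell p^{\floor{\eps\ell}}\Fil_\ell U_S,\qquad\eps>0,
\]
embed into~$D$ and form a cofinal family of bounded subsets. Then there is an equivalence, natural in $D$ and $(U_S)$,
\[
\HAS(D)\simeq\holim_{s\nearrow1/(p-1)}\ \colim_S\ \cP^s(U_S/pU_S).
\]
\end{theorem}

\begin{proof}
We may take $M=M_{S,\eps}$ in \eqref{eq:CMM}. Consider a form of degree~$n$ whose letters have lengths $\ell_i\ge1$ with sum~$\ell$. There are $n$ or $n+1$ letters. Up to a bounded error, this form enters \eqref{eq:CMM} with the exponent $\sum\floor{\eps\ell_i}-\alpha n/2$, and it enters \eqref{eq:lattice} for $t=-1/k$ with the exponent $\eps\ell-n/(2k)$. Since $n\le\ell$,
\[
\sum\floor{\eps\ell_i/2}-(1/k-\eps)\frac n2\le\eps\ell-\frac n{2k}.
\]
Conversely, let $\theta\defeq(1/k-\alpha)/2$. Then $\floor{\eps\ell_i}\ge\theta(\eps\ell_i-1)$, and so
\[
\sum\floor{\eps\ell_i}-\frac{\alpha n}2\ge\theta\eps\ell-\frac n{2k}-\theta.
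\]
So each lattice of one family is contained in a multiple of a lattice of the other. Therefore $\HAC(D)_k\cong\varinjlim_S(\Omega_{-1/k}(U_S),\partial)$. For $k\ge p-1$, Propositions \ref{pro:CQ} and~\ref{pro:crystalline} identify this with $\colim_S\cP^s(U_S/pU_S)$ for $s=1/(p-1)-1/k$. All these identifications commute with the structure maps of the towers.
\end{proof}

\section{Tube algebras and the main theorem}
\label{sec:tubes}

We now show that the tube algebras in the definition of $\HA_*(A)$ satisfy the assumptions of Theorem~\ref{the:lifting}, and that their reductions approximate~$A$ by nilpotent extensions.

Let $A$ be an $\resf$-algebra. Let $R$ be the free non-unital $W$-algebra on the set~$A$ and let $I$ be the kernel of $R\to A$. Put
\[
U_m\defeq R+\sum_{i\ge1}p^{-i}I^{mi}\subseteq R\otimes K,\qquad C_m\defeq R/(I^m+pR).
\]
So $C_1=A$. Define $U^V_m$ like $U_m$, using $R\otimes V$, the kernel of $R\otimes V\to A$, and~$\pi$. By definition \cite[Section~3]{MM}, $\HA_*(A)$ is the homology of the complex $\HAS(A)$ obtained as follows. Give $U^V_m$ the linear growth bornology, which is generated by the sets $\sum_i\pi^iN^{i+1}$ for finitely generated submodules~$N$. Take the $X$-complex of $U^V_m\otimes F$, complete each bounded piece, and form the inductive limit. Then take the homotopy limit over~$m$.

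For a finite subset $S\subseteq A$, let $R_S\subseteq R$ be the free algebra on~$S$. Let $U_{m,S}\defeq U_m\cap(R_S\otimes K)$, filtered by the degree of polynomials. The next lemma uses the Schreier technique for ideals in free algebras~\cite{Le}.

\begin{lemma}\label{lem:basis}
Let $S\subseteq A$ be finite. There is a $W$-basis of~$R$ whose elements~$e$ carry numbers $j(e)\in\N$, with the following properties.
\begin{enumerate}
\item $U_m=\bigoplus_ep^{-\floor{j(e)/m}}We$ and $U^V_m=\bigoplus_e\pi^{-\floor{j(e)/m}}Ve$. The elements with $j(e)<m$ form a basis of~$C_m$.
\item For each $\ell$, a finite subset of the basis spans $\Fil_\ell R_S$.
\item A basis element $e\in R_S$ is the product of a possibly empty word in~$S$ and $j(e)$ elements of $I\cap R_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Well-order the alphabet~$A$. Order words first by the number of letters outside~$S$, then by length, then lexicographically. This is a well-ordering compatible with concatenation. Any word smaller than a word in~$S$ is again a word in~$S$, of at most the same length.

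Call a word \emph{reducible} if it is the largest word in a nonzero element of $I/pR$. A word with a reducible subword is reducible, and the empty word is not. Call a reducible word \emph{minimal} if none of its proper suffixes is reducible. For each minimal word~$u$, choose $g_u\in I$ that is $u$ plus a linear combination of smaller words.

By repeatedly removing the shortest reducible suffix, we factor each word uniquely as $u_0u_1\dotsm u_j$ with $u_0$ not reducible and $u_1,\dotsc,u_j$ minimal. Let $e\defeq u_0g_{u_1}\dotsm g_{u_j}$ and $j(e)\defeq j$. The largest word in~$e$ is $u_0u_1\dotsm u_j$, with coefficient~$1$. So these elements form a basis of~$R^+$, and those with $e\ne1$ form a basis of~$R$ that satisfies (ii) and~(iii).

The largest words of the $e$ with $j(e)\ge1$ are exactly the reducible words. So these elements span $I/pR$, and $J\defeq I+pR^+$ is equal to $pR^++\sum_uR^+g_u$. Hence $J^i=pJ^{i-1}+\sum_uJ^{i-1}g_u$. Since $eg_u$ is a basis element with $j(eg_u)=j(e)+1$, induction gives
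\[
J^i=\bigoplus_ep^{\max(i-j(e),0)}We.
\]
Now $I^i\subseteq J^i$, and $e\in I^{j(e)}$ if $j(e)\ge1$. Moreover, the minimum of $\max(mi-j,0)-i$ over $i\in\N$ is $-\floor{j/m}$. This proves the claims about $U_m$ and~$C_m$. The same argument with~$\pi$ applies to~$U^V_m$.
\end{proof}

\begin{lemma}\label{lem:tube_dagger}
The dagger completion $U_m^\dagger$ and the subalgebras $U_{m,S}$ satisfy the assumptions of Theorem~\textup{\ref{the:lifting}}. The quotient $U_m^\dagger/pU_m^\dagger$ is $U_m/pU_m$ with the fine bornology.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basis}, the filtration on $U_{m,S}$ is split, and $M_{S,\eps}$ has the basis $p^{\floor{\eps\deg e}-\floor{j(e)/m}}e$ with $e\in R_S$. Every finite subset of~$U_m$ lies in some $M_{S,\eps}$, and $p\cdot M_{S,\eps}\cdot M_{S,\eps}\subseteq M_{S,\eps}$. So every subset of linear growth lies in some $M_{S,\eps}$.

Conversely, we show that $M_{S,\eps}$ has linear growth. Choose an integer $c\ge2/\eps$ and let $N\defeq\Fil_{2c}U_{m,S}$, a finitely generated module. Let $e\in R_S$ be a basis element of degree~$\ell$ and let $j=j(e)$. Group its $j$ factors from~$I$ into $\floor{j/m}$ blocks of $m$ consecutive factors and a remainder. A block of degree at most~$c$, divided by~$p$, belongs to $\Fil_cU_{m,S}$. There are at most $\floor{\ell/c}$ other blocks. We expand these and the remainder into words. This writes $p^{\floor{\ell/c}-\floor{j/m}}e$ as a linear combination of products of elements of $\Fil_cU_{m,S}$, of total degree at most~$\ell$. By merging neighbouring factors, each product becomes a product of at most $\floor{\ell/c}+1$ elements of~$N$. Hence
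\[
p^{2\floor{\ell/c}-\floor{j/m}}e\in\sum_ip^iN^{i+1}.
\]
Since $2\floor{\ell/c}\le\floor{\eps\ell}$, this proves $M_{S,\eps}\subseteq\sum_ip^iN^{i+1}$.

The bases above show that the $p$-adic completion of $M_{S,\eps}$ embeds into that of~$U_m$. So $U_m^\dagger$ is the union of these completions. All but finitely many basis elements of $M_{S,\eps}$ lie in $pM_{S,\eps/2}$. This gives the last claim.
\end{proof}

Let $C_{m,S}$ be the image of $R_S$ in~$C_m$, with the word length filtration.

\begin{lemma}\label{lem:pro}
There are homomorphisms $U_{2m}/pU_{2m}\to C_m\to U_m/pU_m$ whose composites in both orders are structure maps of the towers $(U_m/pU_m)$ and $(C_m)$. They restrict to filtered maps $U_{2m,S}/pU_{2m,S}\to C_{m,S}\to U_{m,S}/pU_{m,S}$ for all~$S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basis}, the inclusion $R\subseteq U_m$ induces an injective homomorphism $C_m\to U_m/pU_m$. A basis element $p^{-\floor{j(e)/2m}}e$ of $U_{2m}$ is equal to~$e$ if $j(e)<2m$, and it lies in $pU_m$ otherwise. So $U_{2m}\to U_m/pU_m$ factors through~$C_m$, and it maps $\Fil_\ell U_{2m,S}$ into $\Fil_\ell C_{m,S}$.
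\end{proof}

We need two results from~\cite{MM}. First, $\HA$ is invariant under polynomial homotopies and satisfies excision \cite[Theorems 8.1 and~8.3]{MM}. An algebra with zero multiplication is contractible through $x\mapsto tx$. So $\HAS(C_{m+1})\to\HAS(C_m)$ is an equivalence.

Secondly, if $D$ is a dagger algebra and $D/pD$ has the fine bornology, then
\begin{equation}\label{eq:MM}
\HAS(D/pD)\simeq\HAS(D)
\end{equation}
by \cite[Corollary~5.3 and Theorem~5.5]{MM}. The map given there depends on a section $D/pD\to D$, but it may be replaced by a natural zigzag. Let $W[D]$ be the free module on the set~$D$, with the fine bornology. In the notation of \cite[Section~4]{MM}, there are natural maps
\[
\HAC(D/pD)\leftarrow\HAC(D/pD,W[D],\varrho)\to\HAC(D/pD,D,\varrho)\cong\diss\HAC(D).
\]
Both are quasi-isomorphisms, by \cite[Theorem~5.5]{MM} for $W[D]$ and for~$D$ and the two-out-of-three property.

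\begin{theorem}\label{the:main}
Let $\resf$ be a perfect field of odd characteristic and let $A$ be any $\resf$-algebra. For $V=W$, there is a natural $K$-linear equivalence
\[
\HAS(A)\simeq\TP^\dagger(A)^\perf.
\]
For general~$V$, there are natural isomorphisms $\HA_j(A)\cong F\otimes_K\pi_j\bigl(\TP^\dagger(A)^\perf\bigr)$ for all $j\in\Z$.
\end{theorem}

\begin{proof}
Let $V=W$. We claim that there are equivalences
\begin{align*}
\HAS(A)&\simeq\holim_m\HAS(C_m)\simeq\holim_m\HAS(U_m/pU_m)\simeq\holim_m\HAS(U_m^\dagger)\\
&\simeq\holim_m\ \holim_{s\nearrow1/(p-1)}\ \colim_S\ \cP^s(U_{m,S}/pU_{m,S})\\
&\simeq\holim_m\cP^\infty(C_m)\simeq\cP^\infty(A)\simeq\TP^\dagger(A)^\perf.
\end{align*}
The first holds because the tower $\HAS(C_m)$ consists of equivalences. The second follows from Lemma~\ref{lem:pro}, and the third from \eqref{eq:MM} and Lemma~\ref{lem:tube_dagger}. The fourth is Theorem~\ref{the:lifting}, which applies by Lemma~\ref{lem:tube_dagger}. The fifth follows from Lemma~\ref{lem:pro} and the remark in Step~\ref{step:completion}, since the subalgebras $C_{m,S}$ exhaust~$C_m$. The sixth is Proposition~\ref{pro:nil} for the square-zero extensions $C_{m+1}\to C_m$. The last is Corollary~\ref{cor:tower}. All terms and maps are functorial in~$A$; the bases in Lemma~\ref{lem:basis} only served to verify properties of them.

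In general, $V$ is a free $W$-module of finite rank~$r$, and $pV=\pi^rV$. Lemma~\ref{lem:basis} gives
\[
U_{rm}\otimes V\subseteq U^V_m\subseteq U_m\otimes V.
\]
So the towers $(U^V_m)$ and $(U_m\otimes V)$ are isomorphic as projective systems. The linear growth bornologies defined by $p$ and by~$\pi$ agree, because $\sum\pi^iN^{i+1}\subseteq\sum p^i(N+\dotsb+N^r)^{i+1}$ for a $V$-submodule~$N$. The remaining steps in the definition of $\HAS(A)$ commute with the finite base change from $W$ to~$V$. Hence the theory over~$V$ is the theory over~$W$ tensored with~$F$.
\end{proof}

\section{The Frobenius automorphism and complete algebras}
\label{sec:Frobenius}

We deduce the existence of a Frobenius structure from the main theorem. Then we apply Theorem~\ref{the:lifting} to complete algebras. Throughout this section, $V=W$ and $p$ is odd.

\begin{corollary}\label{cor:Frobenius}
For every $\resf$-algebra $A$ and $j\in\Z$, there is a natural semilinear bijection $\varphi_j\colon\HA_j(A)\to\HA_j(A)$. Under the identification $\HA_{j-2}(A)=\HA_j(A)$, we have $\varphi_{j-2}=p\varphi_j$. There is a natural map $\HA_j(A)\to\TP_j(A)[1/p]$ that intertwines $\varphi_j$ with the cyclotomic Frobenius.
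\end{corollary}

\begin{proof}
Transport the automorphism $\varphi$ of $\TP^\dagger(A)^\perf$ along Theorem~\ref{the:main}. The map to $\TP_j(A)[1/p]$ is the projection to $\TP^\dagger(A)$ followed by forgetting the filtrations. Since the equivalence in Theorem~\ref{the:DR} is linear over $\Z^{t\T}$, the periodicity of $\HAS(A)$ corresponds to multiplication by~$v$ on $\cP^\infty(A)$. There the Frobenius automorphism is induced by~$\Phi$, and $\Phi(vx)=pv\Phi(x)$.
\end{proof}

Now let $D$ be a $p$-adically complete torsionfree $W$-algebra. It is a dagger algebra if we declare all subsets bounded. Its reduction $D/pD$ has the fine bornology only if it is finite-dimensional. So $\HA_*(D)$ usually differs from $\HA_*(D/pD)$.

\begin{theorem}\label{the:Banach}
For such an algebra~$D$, there is a natural equivalence
\[
\HAS(D)\simeq\bigl(\TP(D/pD)[1/p]\bigr)^\perf.
\]
The resulting Frobenius automorphisms fit into a natural long exact sequence
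\[
\dotsb\to\TC_j(D/pD)[1/p]\to\HA_j(D)\xrightarrow{1-\varphi_j}\HA_j(D)\to\TC_{j-1}(D/pD)[1/p]\to\dotsb.
\]
\end{theorem}

\begin{proof}
Filter $D$ by $\Fil_\ell D=D$ for $\ell\ge1$, and give $A\defeq D/pD$ the induced filtration. Theorem~\ref{the:lifting} applies to the family that consists of $D$ alone. So $\HAS(D)\simeq\cP^\infty(A)$ for this filtered algebra. The filtered spectrum $\cX(A)$ depends only on $\min(n,\ell)$. Thus $\cP^{s,\eps}(A)\simeq\cP^{s+2\eps,0}(A)$, and the towers $\cP^s(A)$ and $\cP^{s,0}(A)$ have the same limit. By Corollary~\ref{cor:tower}, $\HAS(D)\simeq\cP^{0,0}(A)^\perf$.

Let $\cT_\infty$ and $\cP_\infty$ be the colimits of the filtered spectra $\cT$ and~$\cP$. Then $\cP^{0,0}(A)=\cP_\infty^\wedge[1/p]$, and there is an equivariant map $a\colon\cP^{0,0}(A)\to\TP(A)[1/p]$. The map $\cT_\infty\to\TC^-(A)$ is an equivalence mod~$v$. Hence it is an equivalence mod~$p$ after inverting~$\sigma$. This gives a map
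\[
\TC^-(A)\to\TC^-(A)[1/\sigma]^\wedge\simeq\cT_\infty[1/\sigma]^\wedge\xrightarrow{\ \varphi\ }\cP_\infty^\wedge.
\]
Inverting $p$ and composing with $\can^{-1}$, we get $a'\colon\TP(A)[1/p]\to\cP^{0,0}(A)$. By construction, $aa'=\varphi$ and $a'a=\varphi$. So $\varphi$ kills the kernel and cokernel of~$a$ on homotopy groups, and $a$ induces an equivalence of perfections.

The spectrum $\TC(A)$ is the fibre of $\can-\varphi\colon\TC^-(A)\to\TP(A)$, see~\cite{NS}. So $\TC(A)[1/p]$ is the fibre of $1-\varphi$ on $\TP(A)[1/p]$. On this fibre, $\varphi$ is homotopic to the identity. Therefore, the fibre does not change when we pass to the perfection.
\end{proof}

In particular, the cyclotomic trace maps the algebraic K-theory of $D/pD$ to the Frobenius invariant part of $\HA_*(D)$. We end with two examples that illustrate the role of the perfection.

\begin{example}
Let $A=D/pD$ be smooth and commutative. Then $\varphi\colon\TC^-(A)\to\TP(A)$ is an isomorphism in high degrees \cite[Corollary~8.18]{BMS}. So $\varphi$ is invertible on $\TP(A)[1/p]$, and Theorem~\ref{the:Banach} gives $\HA_j(D)\cong\TP_j(A)[1/p]$. The motivic filtration of~\cite{BMS} on $\TP(A)$ has the graded pieces $R\Gamma_{\mathrm{crys}}(A/W)[2i]$, and $\varphi$ acts on the $i$th piece as $p^{-i}$ times the crystalline Frobenius. Thus our automorphism is the classical one, up to Tate twists.
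\end{example}

\begin{example}
Let $D=W[x]/(x^2)$. Then $\HA_1(D)=0$ by \eqref{eq:MM} and invariance under nilpotent extensions. On the other hand, $B(x\,(dx)^{2j})=(2j+1)(dx)^{2j+1}$ in the reduced cyclic bicomplex. Together with Theorem~\ref{the:DR}, this gives $\TP_1(D/pD)\cong\prod_{j\ge0}W/(2j+1)$, which is not a torsion group. So the limit along Frobenius cannot be omitted from Theorem~\ref{the:Banach}.
\end{example}

\end{document}
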